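# A short proof of the covering and packing bounds for homothets of limited capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb R^d$ be a convex body. Solé Pi proved that a non-degenerate set of $n\ge k$ points can be covered by $O_d(n/k)$ homothets of $C$ containing at most $k$ points each, and that one can pack $\Omega_d(n/k)$ homothets containing at least $k$ points each. He proved the same for measures. We give one short, self-contained proof of all four statements. Its main step is a greedy packing followed by a one-line identity. The proof needs no non-degeneracy assumption on the point set, and gives the constant $676^d$ for every convex body.

## 1. The theorem

A *convex body* is a compact convex set $C\subset\mathbb R^d$ with nonempty interior. A *homothet* of $C$ is a set $p+rC$ with $p\in\mathbb R^d$ and $r>0$. The number $r$ is its *ratio*.

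Let $\mu$ be a finite Borel measure on $\mathbb R^d$ of total mass $n$, and let $X$ be a compact set with $\mu(X)=n$. For a real number $k$ with $0<k\le n$, define:

- $f$, the least number of homothets of $C$, each of mass at most $k$, that cover $X$;
- $g$, the largest number of pairwise disjoint homothets of $C$, each of mass at least $k$.

**Theorem.** *Suppose that every point of $X$ has a neighbourhood of mass at most $k$. Then*
$$
\frac nk\;\le\; f\;\le\; 676^d\,g\;\le\; 676^d\,\frac nk .
$$

This contains the main result of Solé Pi [11, Theorems 5.3 and 6.1], which says that $f=O_d(n/k)$ and $g=\Omega_d(n/k)$, with constants independent of $C$, in the following two settings.

**Point sets.** Here $X$ is a set of $n$ points, $\mu$ is its counting measure, and $k$ is a positive integer. In [11] it is assumed that no homothet has more than $k/2$ points of $X$ on its boundary. Our hypothesis holds for every finite $X$, because each point has a neighbourhood of mass $1$.

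**Measures.** Here $X$ is a ball, which we may take to be closed, and $\mu$ vanishes on the boundary of every homothet. Every point lies on such a boundary, so $\mu$ has no atoms. Hence the mass of a ball about any point tends to $0$ with its radius, and our hypothesis holds.

The restriction $k\le n$ is also made in the proofs in [11], and is necessary, since otherwise $g=0$. Packings in [11] need only have disjoint interiors, so our lower bound on $g$ applies to them. In the two settings of [11], such packings trivially have at most $2n/k$ members, as each interior has mass at least $k/2$.

## 2. Earlier proofs and what is new

Two routes to these bounds were known.

**Solé Pi's proof** [11] puts $C$ in John position and treats covering and packing separately. For covering, it builds a weak $\varepsilon$-net from a piercing lemma. It then runs an iterative selection around each net point, controlled by spherical codes and cones. For packing, it bounds the number of homothets that meet a smallest one, treating near and far centres differently, and then uses induction. A remark in [11, §6.1] sketches how this second argument also gives the covering bound. Measures are handled by adapting each argument. As written, the proofs give constants of the form $d^{O(d)}$.

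**The Besicovitch–Morse covering theorem** [1, 8] also implies the bounds, as noted in [11, §3.3]. Streamlined proofs of that theorem are due to Bliedtner and Loeb [2], Füredi and Loeb [4], and Loeb and Talvila [7]. They select a subcover, bound the size of its "satellite configurations", and split the subcover into packings. The satellite bound again distinguishes near and far centres. For centrally symmetric $C$ this route gives the constant $5^d$ [4], which is better than ours. For general $C$, the bound in [7] together with John's theorem gives $d^{O(d)}$.

**What is new** is the proof, and in particular the labelling argument of Lemma 2. We label a homothet by a smaller one that it meets and by the approximate position of a common point in *each* of the two. The largest homothet with a given label then covers the centres of all homothets with that label, with room to spare. This compares $f$ with $g$ directly, so covering and packing are proved together, as are point sets and measures.

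The proof uses no John position, weak nets, cones, satellite configurations or distinction between near and far centres, and it quotes no covering theorem. It also removes the non-degeneracy hypothesis from the statement in [11] and gives a single-exponential constant. The first of these improvements could also be extracted from the open version of Morse's theorem in [7].

**Borrowed ideas.** Lemma 1 is standard: it combines Stein's averaging argument [12] with the usual volume bound for nets. The smallest-first greedy packing is standard in piercing problems [3, 5], and similar selections appear in [6, 11]. Keeping one extreme element per class is familiar from cone arguments such as Yao's [13], and is used in [11] for zonotopes with a common point. Identity (2) below adds one term to the identity behind the "bow-and-arrow" inequality of [4, 9]; see [9, 10] for related bounds on arrangements of homothets. Everything we use is proved below.

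## 3. The proof

Recall that $aC+bC=(a+b)C$ for $a,b\ge0$, by convexity. If $0\in C$, then also $aC\subseteq bC$ for $0\le a\le b$. Translating $C$ does not change its family of homothets.

**Lemma 1.** *After a translation of $C$, the origin is interior to $C$, and the points of $C$ can be coloured with at most $26^d$ colours so that $u-u'\in\frac13C$ whenever $u$ and $u'$ have the same colour.*

*Proof.* By Fubini's theorem,
$$
\int_{\mathbb R^d}\operatorname{vol}\bigl(C\cap(z-C)\bigr)\,dz=\operatorname{vol}(C)^2 .
$$
The integrand vanishes outside $2C$, so it is at least $2^{-d}\operatorname{vol}(C)$ for some $z$. Translate $C$ by $-z/2$. Then the symmetric convex set $D=C\cap(-C)$ has volume at least $2^{-d}\operatorname{vol}(C)$. In particular, $0$ is interior to $D$, and hence to $C$.

Take a maximal family of pairwise disjoint sets $a+\frac1{12}D$ with $a\in C$. These sets lie in $\frac{13}{12}C$, so there are at most $13^d\operatorname{vol}(C)/\operatorname{vol}(D)\le26^d$ of them. By maximality, every $u\in C$ lies in $a+\frac16D$ for one of the chosen points $a$. Colour $u$ by such an $a$. Two points of the same colour differ by an element of $\frac13D\subseteq\frac13C$. ∎

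Fix this position of $C$ and this colouring. Call $p+\frac r3C$ the *core* of the homothet $p+rC$.

**Lemma 2.** *Every finite family $\mathcal F$ of homothets of $C$ has subfamilies $\mathcal P$ and $\mathcal Q$, with $|\mathcal Q|\le676^d\,|\mathcal P|$, such that the members of $\mathcal P$ are pairwise disjoint and the core of every member of $\mathcal F$ is contained in a member of $\mathcal Q$.*

*Proof.* Go through $\mathcal F$ in order of nondecreasing ratio, putting a homothet in $\mathcal P$ if it is disjoint from those already there. Then every $H=p+rC\in\mathcal F$ meets some $P=q+sC\in\mathcal P$ with $s\le r$, possibly $P=H$. For each $H$, fix such a $P$ and a common point
$$
p+ru=q+sv,\qquad u,v\in C. \tag{1}
$$
Give $H$ the label
$$
(P,\ \text{colour of }u,\ \text{colour of }v).
$$
For each label that occurs, put in $\mathcal Q$ one homothet of largest ratio with that label. Then $|\mathcal Q|\le 26^{2d}|\mathcal P|=676^d|\mathcal P|$.

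Let $H'=p'+r'C\in\mathcal F$, with chosen point $p'+r'u'=q+sv'$. Let $H=p+rC$ be the member of $\mathcal Q$ with the same label, so that $s\le r'\le r$. Subtracting (1) gives
$$
p'=p+(r-r')\,u+r'(u-u')+s\,(v'-v). \tag{2}
$$
Here $u\in C$, while $u-u'$ and $v'-v$ lie in $\frac13C$. Therefore
$$
p'+\frac{r'}3C\;\subseteq\;p+\Bigl(r-r'+\frac{r'}3+\frac s3+\frac{r'}3\Bigr)C\;\subseteq\;p+rC. \qquad ∎
$$

**Proof of the Theorem.** Adding up masses gives $f\ge n/k$ and $g\le n/k$, so it remains to show that $f\le676^dg$. If $k=n$, any homothet containing $X$ shows that $f=g=1$. Assume $k<n$.

For $p\in X$, let
$$
r_p=\sup\{t>0:\ \mu(p+tC)\le k\}.
$$
This number is positive by hypothesis, and finite because $\mu(p+tC)\to n>k$ as $t\to\infty$. We have
$$
\mu(p+tC)\le k\quad\text{for }0<t<r_p,\qquad\text{and}\qquad \mu(p+r_pC)\ge k. \tag{3}
$$
The second inequality holds because $p+r_pC$ is the intersection of the nested sets $p+tC$ with $t>r_p$, each of which has mass greater than $k$.

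Each $p\in X$ is interior to the core of $p+r_pC$. By compactness, there is a finite family $\mathcal F$ of these homothets such that the interiors of their cores cover $X$. Let $\mathcal P$ and $\mathcal Q$ be given by Lemma 2. By (3), $|\mathcal P|\le g$.

The interiors of the members of $\mathcal Q$ cover $X$. So the open sets
$$
U_\theta=\bigcup_{p+r_pC\,\in\,\mathcal Q}\operatorname{int}\,(p+\theta r_pC),\qquad 0<\theta<1,
$$
together cover $X$. They increase with $\theta$, so by compactness one of them contains $X$. By (3), the corresponding homothets $p+\theta r_pC$ have mass at most $k$. Hence
$$
f\;\le\;|\mathcal Q|\;\le\;676^d\,|\mathcal P|\;\le\;676^d\,g. \qquad ∎
$$

## References

1. A. S. Besicovitch, A general form of the covering principle and relative differentiation of additive functions, *Proc. Cambridge Philos. Soc.* 41 (1945), 103–110.
2. J. Bliedtner and P. A. Loeb, A reduction technique for limit theorems in analysis and probability theory, *Ark. Mat.* 30 (1992), 25–43.
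3. A. Dumitrescu and M. Jiang, Piercing translates and homothets of a convex body, arXiv:0910.4172 (2009).
4. Z. Füredi and P. A. Loeb, On the best constant for the Besicovitch covering theorem, *Proc. Amer. Math. Soc.* 121 (1994), 1063–1073.
5. S.-J. Kim, K. Nakprasit, M. J. Pelsmajer and J. Skokan, Transversal numbers of translates of a convex body, *Discrete Math.* 306 (2006), 2166–2173.
6. J. Kulkarni and S. Govindarajan, New $\varepsilon$-net constructions, *Proc. Canadian Conference on Computational Geometry* (2010).
7. P. A. Loeb and E. Talvila, Covering theorems and Lebesgue integration, arXiv:math/0101014 (2001).
8. A. P. Morse, Perfect blankets, *Trans. Amer. Math. Soc.* 61 (1947), 418–442.
9. M. Naszódi, J. Pach and K. J. Swanepoel, Arrangements of homothets of a convex body, *Mathematika* 63 (2017), 696–710.
10. M. Naszódi and K. J. Swanepoel, Arrangements of homothets of a convex body II, *Contrib. Discrete Math.* 13 (2018), no. 2, 116–123.
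11. O. Solé Pi, Covering and packing with homothets of limited capacity, arXiv:2211.09328 (2022).
12. S. K. Stein, The symmetry function in a convex body, *Pacific J. Math.* 6 (1956), 145–148.
13. A. C. Yao, On constructing minimum spanning trees in $k$-dimensional spaces and related problems, *SIAM J. Comput.* 11 (1982), 721–736.
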